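\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cH}{{\cal H}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\Ric}{{\rm Ric}}

\begin{document}

\begin{center}
{\Large\bf THE MINIMUM PRINCIPLE AND THE\\[4pt]
CONVERGENCE OF BERGMAN GEODESICS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $L$ be a positive line bundle over a compact connected complex
manifold $X$ of dimension $n$. A theorem of Phong and Sturm \cite{PS}
recovers the geodesics in the space $\cH$ of positively curved metrics on
$L$ from the geodesics in the finite-dimensional spaces $\cH_k$ of
Fubini-Study metrics defined by bases of $H^0(L^k)$. The aim of this note
is to give a short proof of their theorem, in which the only substantial
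tool is H\"ormander's $L^2$ estimate, applied once on $X$.

\medskip

The interest of the theorem lies in the program of Yau and Donaldson,
where geodesics of $\cH$ govern canonical metrics and geodesics of $\cH_k$
govern stability. Berndtsson \cite{B09b,B09c} strengthened it to uniform
convergence with a rate, and Song and Zelditch \cite{SZ} obtained $C^2$
convergence on toric varieties. Extensions to singular potentials and to
big classes can be found in \cite{DLR,F,CDF}.

\medskip

We begin with the notation. Put $d^c={\sqrt{-1}\over4}(\dbar-\partial)$,
so that $dd^c={\sqrt{-1}\over2}\partial\dbar$. Let $h_0$ and
$h_1=h_0e^{-\phi_1}$ be smooth metrics on $L$ with curvature forms
$\omega_0>0$ and $\omega_1=\omega_0+dd^c\phi_1>0$, and set $\phi_0=0$. Let
\[
A=\{w\in{\bf C}:1\le|w|\le e\},\qquad \bar M=X\times A,\qquad t=\log|w|,
\]
and let $M$ be the interior of $\bar M$. For a function $U$ on $\bar M$ we
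write $\Omega_U=\omega_0+dd^cU$. In the formulation of Mabuchi, Semmes and
Donaldson \cite{M,S,Do}, a path $\phi_t$ from $\phi_0$ to $\phi_1$ is a
geodesic if $\Phi(z,w)=\phi_t(z)$ satisfies
\begin{equation}\label{MA}
\Omega_\Phi\ge0,\qquad \Omega_\Phi^{n+1}=0\qquad\hbox{on }M.
\end{equation}
From now on $\phi_t$ is the $C^{1,1}$ geodesic of Chen \cite{Ch} (see also
\cite{CTW}). Of its regularity we use only that $\Phi$ is Lipschitz on
$\bar M$ and that $\Omega_\Phi$ has bounded coefficients.

\medskip

For a section $s$ of $L^k$, the symbol $|s|$ always denotes the pointwise
norm with respect to $h_0^k$. The two endpoints define hermitian norms on
$H^0(L^k)$,
\[
\|s\|_r^2=\int_X|s|^2e^{-k\phi_r}\,\omega_r^n,\qquad r=0,1.
\]
Choose a basis $s_0,\dots,s_{N_k}$ and real numbers $\lambda_j$ such that
$\{s_j\}$ is orthonormal for $\|\cdot\|_0$ and $\{e^{\lambda_j}s_j\}$ is
orthonormal for $\|\cdot\|_1$. With the normalization of \cite{PS}, the
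corresponding geodesic of $\cH_k$, or {\it Bergman geodesic}, is
\begin{equation}\label{bergman}
\phi(t;k)={1\over k}\log\Big(k^{-n}\sum_{j=0}^{N_k}
e^{2\lambda_jt}|s_j|^2\Big).
\end{equation}
It is smooth for large $k$, since the $s_j$ then have no common zero.

\begin{theorem}\label{main}
There are constants $C$ and $k_0$, depending only on $X,L,h_0,h_1$, such
that for all $k\ge k_0$,
\begin{equation}\label{rate}
-{(n+2)\log k+C\over k}\ \le\ \phi(t;k)-\phi_t\ \le\ {n\log k+C\over k}
\qquad\hbox{on }X\times[0,1].
\end{equation}
In particular, if $*$ denotes upper semicontinuous regularization on
$X\times[0,1]$, then
\begin{equation}\label{PSlimit}
\phi_t=\lim_{l\to\infty}\Big[\sup_{k\ge l}\phi(t;k)\Big]^*
\qquad\hbox{uniformly on }X\times[0,1].
\end{equation}
\end{theorem}

{\it Remark.} The statement is not new. Formula (\ref{PSlimit}) is
Theorem 1 of \cite{PS}, and the rate $O(k^{-1}\log k)$ is due to
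Berndtsson (\cite[Theorem 6.1]{B09b} for $L^k\otimes K_X$, and
\cite[Theorem 1.2]{B09c} for $L^k$).

\medskip

Phong and Sturm estimate the Monge-Amp\`ere mass of $\phi(t;k)$ by the
Tian-Yau-Zelditch expansion \cite{T,Z}, and then prove convergence and
uniqueness theorems for weak solutions using capacities. The simplest
earlier proof known to us is Berndtsson's. There, as here, the upper bound
comes from the maximum principle, and the real issue is the lower bound.
To obtain it, Berndtsson forms $L^2$ norms at all the intermediate times.
His theorem on direct images \cite{B09a}, applied after regularizing the
geodesic, shows that they define a semipositive vector bundle. The
Rochberg-Semmes comparison principle for bundle metrics then bounds them
below by the finite-dimensional geodesic. Finally, their Bergman kernels
are bounded below by the Ohsawa-Takegoshi theorem followed by
H\"ormander's estimate.

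\medskip

Of this chain we keep only H\"ormander's estimate. Given $(x,t)$, let
$\ell$ be the tangent line at $r=t$ to the convex function
$r\mapsto\phi_r(x)$, and put
\[
\psi=\min_{0\le r\le1}\,(\phi_r-\ell(r)).
\]
By Kiselman's minimum principle \cite{K}, $\psi$ is an
$\omega_0$-plurisubharmonic function on $X$. A section which peaks at $x$
for this single weight is controlled in both endpoint norms at once, and
H\"older's inequality for finite sums gives the lower bound. No direct
images, extension theorem, Bergman kernel expansion or capacities are
needed. The versions of the maximum and minimum principles that we use are
elementary, and their proofs are included.

\medskip

The function $\psi$ is a Legendre transform of the geodesic. Such
transforms were used by Ross and Witt Nystr\"om \cite{RW} to construct
geodesic rays and to describe the Phong-Sturm rays of test configurations;
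they credit Berndtsson with pointing out the role of Kiselman's principle.
For segments, Darvas and Rubinstein \cite{DR} identified the transforms
with rooftop envelopes. These envelopes are quantized in \cite{DLR}, by an
argument which rests on Berndtsson's theorem. The three lemmas below are
variants of standard results. What we add is the argument of Section 4,
which derives Theorem \ref{main} directly from them.

\section{The upper estimate}

Throughout, $C$ denotes a positive constant independent of $k$, $x$ and
$t$, which may change from line to line.

\bigskip

$\bullet$ We first fix local coordinates. By translating and rescaling
finitely many charts, we can make each $x\in X$ the center of a coordinate
ball $\{|z|<2\}$ carrying a holomorphic frame $\xi$ of $L$ with
$|\xi(x)|=1$. We can arrange that $\omega_0$ is comparable to the
Euclidean form and that $\log|\xi|$ is Lipschitz, both uniformly in $x$.
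Hence, if $\psi$ is a function on $X$ with Lipschitz constant at most $K$,
\begin{equation}\label{flat}
C^{-1}e^{-k\psi(x)}\ \le\ |\xi^k|^2e^{-k\psi}\ \le\ Ce^{-k\psi(x)}
\qquad\hbox{on }\{|z|\le1/k\},
\end{equation}
where $C$ depends on $\psi$ only through $K$.

\bigskip

$\bullet$ The equation $\Omega_\Phi^{n+1}=0$ is used only in the next
lemma, an easy case of the maximum principle of Bedford and Taylor
\cite{BT}.

\begin{lemma}\label{max}
If $U\in C^\infty(\bar M)$, $\Omega_U\ge0$, and $U\le\Phi$ on
$\partial M$, then $U\le\Phi$ on $\bar M$.
\end{lemma}

{\it Proof.} Choose $c$ with $|w|^2-c<\Phi$ on $\bar M$. It suffices to
treat $(1-\epsilon)U+\epsilon(|w|^2-c)$ for $0<\epsilon<1$, so we may
assume that $\Omega_U>0$ and that $U<\Phi$ on $\partial M$. Then
$v=\max(U-\Phi,0)$ is Lipschitz, with compact support in $M$. With
$T=\sum_{j=0}^n\Omega_U^j\wedge\Omega_\Phi^{n-j}$ we have, in the sense of
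distributions,
\[
d\big(d^c(U-\Phi)\wedge T\big)
=\Omega_U^{n+1}-\Omega_\Phi^{n+1}=\Omega_U^{n+1}.
\]
Indeed, the first equality is local and holds for smooth $\Phi$, and under
mollification $d\Phi$ and $dd^c\Phi$ converge boundedly almost everywhere.
As all coefficients are bounded, we may use $v$ as a test function. Since
$dv=d(U-\Phi)$ on $\{v>0\}$ and $dv=0$ almost everywhere else,
\[
\int_Mv\,\Omega_U^{n+1}=-\int_Mdv\wedge d^cv\wedge T\le0.
\]
But $v\ge0$ and $\Omega_U^{n+1}>0$, so $v=0$. Q.E.D.

\bigskip

$\bullet$ We now prove the upper bound in (\ref{rate}). Let $r=0$ or $1$,
and write $s\in H^0(L^k)$ as $f\xi^k$ near $x$. The sub-mean value
inequality for $|f|^2$ on $\{|z|\le1/k\}$, together with (\ref{flat}) for
$\psi=\phi_r$, gives
\[
|s(x)|^2\le Ck^{2n}e^{k\phi_r(x)}\,\|s\|_r^2 .
\]
Since $\{e^{\lambda_jr}s_j\}$ is orthonormal for $\|\cdot\|_r$, the
maximum of $|s(x)|^2$ over $\|s\|_r=1$ is
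$\sum_je^{2\lambda_jr}|s_j(x)|^2$. Therefore
\[
U=\phi(t;k)-{n\log k+C\over k}
\]
satisfies $U\le\Phi$ on $\partial M$. Writing locally $s_j=f_j\xi^k$, we
also have $\Omega_U=k^{-1}dd^c\log\sum_j|w^{\lambda_j}f_j|^2\ge0$. By
Lemma \ref{max}, $U\le\Phi$ on $\bar M$, which is the desired bound.

\section{Plurisubharmonic weights on $X$}

A continuous function $\psi$ on $X$ is $\omega_0$-plurisubharmonic if
$\omega_0+dd^c\psi\ge0$. We need one lemma to produce such functions, and
another to produce sections from them.

\subsection{The minimum principle}

The following is the continuous case of Kiselman's theorem \cite{K}. For
the use of analytic discs in this connection, compare \cite{LP}.

\begin{lemma}\label{min}
Let $u$ be continuous on $X\times[0,1]$, and suppose that
$U(z,w)=u(z,\log|w|)$ satisfies $\Omega_U\ge0$ on $M$. Then $u(z,r)$ is
convex in $r$, and $\psi(z)=\min_{0\le r\le1}u(z,r)$ is
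$\omega_0$-plurisubharmonic.
\end{lemma}

{\it Proof.} Working in a chart of $X$ and adding a local potential of
$\omega_0$, we may suppose that $U$ is plurisubharmonic, and we must show
that $\psi$ is. The function $U(z,\cdot)$ is subharmonic and radial, so
$u$ is convex in $r$. Adding $\epsilon r^2$ preserves the hypothesis and
changes $\psi$ by at most $\epsilon$, so we may suppose that the convexity
is strict. The minimum is then attained at a unique point $r(z)\in[0,1]$,
which therefore depends continuously on $z$.

Let $D$ be a closed disc with center $z_0$ in a complex line. Let
$H:D\to[0,1]$ be the harmonic extension of $r|_{\partial D}$, and write
$H={\rm Re}\,F$ with $F$ holomorphic inside $D$. Then
$u(z,H(z))=U(z,e^{F(z)})$ is continuous on $D$ and subharmonic inside.
(If $H$ takes the value $0$ or $1$ inside $D$, it is constant, and
$u(\cdot,0)$, $u(\cdot,1)$ are plurisubharmonic as uniform limits of the
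$u(\cdot,r)$.) This function equals $\psi$ on $\partial D$ and is at least
$\psi(z_0)$ at $z_0$. So $\psi(z_0)$ is at most the mean of $\psi$ over
$\partial D$. Q.E.D.

\subsection{Peak sections}

We use H\"ormander's estimate \cite{H} in the form given by Demailly
\cite[Th\'eor\`eme 5.1]{D82}, applied to $L^k\otimes K_X^{-1}$. Here
$\Ric(\omega_0)$ is the curvature form of the metric induced by $\omega_0$
on $K_X^{-1}$.

\medskip

{\it Let $W$ be locally the sum of a plurisubharmonic and a smooth
function on $X$, with
\begin{equation}\label{curv}
k\omega_0+\Ric(\omega_0)+dd^cW\ge\omega_0 .
\end{equation}
If $\alpha$ is a $\dbar$-closed $(0,1)$-form with values in $L^k$ and
$|\alpha|^2e^{-W}$ is integrable, then $\alpha=\dbar\eta$ for a section
$\eta$ of $L^k$ with
\begin{equation}\label{hor}
\int_X|\eta|^2e^{-W}\omega_0^n\le c\int_X|\alpha|^2e^{-W}\omega_0^n .
\end{equation}
The norms are those of $h_0^k$ and $\omega_0$, and $c$ is a numerical
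constant.}

\medskip

The next lemma is the usual construction of a peak section (cf.\
\cite{T}, \cite{D92}, \cite[Lemma 4.1]{B09c}). Because the weight is
Lipschitz, we can start from a constant section cut off at distance $1/k$.

\begin{lemma}\label{peak}
There is an integer $m$, and for each $K$ a constant $C$, with the
following property. Let $\psi$ be $\omega_0$-plurisubharmonic with
Lipschitz constant at most $K$, let $\psi(x)=0$, and let $k\ge m$. Then
there is $s\in H^0(L^k)$ such that
\begin{equation}\label{peakest}
|s(x)|=1,\qquad\int_X|s|^2e^{-k\psi}\,\omega_0^n\le Ck^2 .
\end{equation}
\end{lemma}

{\it Proof.} Fix a smooth $\chi:{\bf C}^n\to[0,1]$, supported in
$\{|z|<1\}$ and equal to $1$ on $\{|z|\le1/2\}$. In the coordinates
centered at $x$, put
\[
G=n\chi(z)\log|z|^2\le0,\qquad\sigma=\chi(kz)\,\xi^k,
\]
and extend both by zero to $X$. The function $G$ is plurisubharmonic on
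$\{|z|<1/2\}$ and has bounded second derivatives elsewhere. So there is an
integer $m\ge1$, independent of $x$, with
$m\omega_0+\Ric(\omega_0)+dd^cG\ge\omega_0$. For $k\ge m$ the weight
$W=(k-m)\psi+G$ then satisfies (\ref{curv}). Since
$|\psi|\le K\,{\rm diam}\,X$, it differs from $k\psi+G$ by at most $C$.

The form $\dbar\sigma$ is supported in the shell
$\{1/(2k)\le|z|\le1/k\}$, whose volume is at most $Ck^{-2n}$. On this
shell $e^{-G}\le(2k)^{2n}$, and $|\dbar\sigma|^2e^{-k\psi}\le Ck^2$ by
(\ref{flat}). Thus (\ref{hor}) provides $\eta$ with
$\dbar\eta=\dbar\sigma$ and
\[
\int_X|\eta|^2e^{-k\psi-G}\,\omega_0^n\le Ck^2 .
\]
The section $s=\sigma-\eta$ is holomorphic, so $\eta$ is smooth. As
$e^{-G}=|z|^{-2n}$ is not integrable near $x$, we have $\eta(x)=0$, that
is, $s(x)=\xi^k(x)$. The integral bound in (\ref{peakest}) follows because
$e^{-G}\ge1$ and, by (\ref{flat}), $|\sigma|^2e^{-k\psi}\le C$. Q.E.D.

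\section{Proof of Theorem 1}

The upper bound in (\ref{rate}) was proved in Section 2. For the lower
bound, fix $x\in X$ and $0<t<1$; the values $t=0,1$ will follow by
continuity. By Lemma \ref{min}, $r\mapsto\phi_r(x)$ is convex. So there is
an affine function $\ell$ with $\ell(r)\le\phi_r(x)$ on $[0,1]$ and
$\ell(t)=\phi_t(x)$. Define
\begin{equation}\label{psi}
\psi(z)=\min_{0\le r\le1}\big(\phi_r(z)-\ell(r)\big).
\end{equation}
Then $\psi(x)=0$. Since $\ell(\log|w|)$ is harmonic, Lemma \ref{min} shows
that $\psi$ is $\omega_0$-plurisubharmonic. If $K$ is a common Lipschitz
constant for the $\phi_r$, then it is also one for $\psi$, whatever $x$,
$t$ and $\ell$ may be.

\medskip

For $k\ge m$, let $s=\sum_ja_js_j$ be the section given by Lemma
\ref{peak}. Since $\phi_r\ge\psi+\ell(r)$ and $\omega_1^n\le C\omega_0^n$,
\[
\sum_j|a_j|^2=\|s\|_0^2\le Ck^2e^{-k\ell(0)},\qquad
\sum_j|a_j|^2e^{-2\lambda_j}=\|s\|_1^2\le Ck^2e^{-k\ell(1)} .
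\]
Now $(1-t)\ell(0)+t\ell(1)=\phi_t(x)$, so H\"older's inequality gives
\begin{equation}\label{holder}
\sum_j|a_j|^2e^{-2\lambda_jt}\ \le\ \|s\|_0^{2(1-t)}\,\|s\|_1^{2t}
\ \le\ Ck^2e^{-k\phi_t(x)} .
\end{equation}
By the Cauchy-Schwarz inequality and (\ref{bergman}),
\[
1=|s(x)|^2\le\Big(\sum_j|a_j|^2e^{-2\lambda_jt}\Big)
\Big(\sum_je^{2\lambda_jt}|s_j(x)|^2\Big)
\le Ck^{n+2}\,e^{k(\phi(t;k)-\phi_t)(x)} .
\]
Taking logarithms, we obtain the lower bound in (\ref{rate}).

\medskip

Finally, let $\epsilon_l=\sup_{k\ge l}k^{-1}((n+2)\log k+C)$, which tends
to $0$. For $l\ge k_0$, (\ref{rate}) gives
\[
\phi_t-\epsilon_l\le\sup_{k\ge l}\phi(t;k)\le\phi_t+\epsilon_l .
\]
The outer terms are continuous on $X\times[0,1]$, so the same inequalities
hold for $[\sup_{k\ge l}\phi(t;k)]^*$. This proves (\ref{PSlimit}). Q.E.D.

\section{Remarks}

$\bullet$ The positivity of direct images descends from a complex version
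of Pr\'ekopa's theorem \cite{B98}, which refines the minimum principle by
putting an integral in place of the minimum. In \cite{B09c} it yields an
inequality between norms, valid for every section. Theorem \ref{main}
requires only one section for each $(x,t)$, and this is why the minimum
principle is enough.

\bigskip

$\bullet$ The deeper Bergman kernel estimates would affect only the
coefficients of $\log k$ in (\ref{rate}). The expansion of \cite{T,Z},
used on $\partial M$, improves the upper bound to $C/k$. The
Ohsawa-Takegoshi theorem, used as in \cite[Lemma 4.1]{B09c}, removes the
factor $k^2$ from (\ref{peakest}), and so replaces $n+2$ by $n$.

\bigskip

$\bullet$ The volume forms $\omega_0^n$ and $\omega_1^n$ in the endpoint
norms may be replaced by any two smooth volume forms, with no change in
the proof. Also, the lower bound in (\ref{rate}) holds for every Lipschitz
path from $\phi_0$ to $\phi_1$ with $\Omega_\Phi\ge0$, with $C$ depending
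on its Lipschitz constant, since Lemma \ref{max} plays no part in it.

\end{document}
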